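\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title[Effective stable homological stability]{Effective stable homological stability for moduli spaces of even-dimensional manifolds}
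\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Galatius and Randal-Williams showed that attaching handles of index at least $n$ does not change the homology of moduli spaces of $2n$-manifolds, after infinitely many stabilisations by $S^n\times S^n$. We prove that the relative homology in degree $i$ is already annihilated by $130\,n\max(i,r,1)$ stabilisations, where $r$ is the number of handles of index $n$.

This holds in every even dimension, including four, for all fundamental groups and tangential structures, and for all connective homology theories. In this generality the linear dependence on both $i$ and $r$ is optimal.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The stable homological stability theorem of Galatius and Randal-Williams \cite[Theorem 1.3]{GRW17} compares moduli spaces of $2n$-manifolds with different boundaries. It has no hypothesis on $n$ or on the fundamental group, but it only concerns the limit under connected sum with $S^n\times S^n$. Its proof spends a new summand on each intersection point it meets, so it does not bound the number of summands needed to kill a relative homology class.

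The main result of this paper is such a bound. It is linear in the degree, and independent of the class, the manifolds, their fundamental group and the tangential structure.

\subsection{Statement of the main theorem}

Fix $n\geq1$ and a map $\theta:B\to BO(2n)$ with $B$ path connected. For a closed $(2n-1)$-manifold $P$ with $\theta$-structure, let $\NN(P)$ be the moduli space of compact $\theta$-manifolds $W$ with boundary $P$ for which $W\to B$ is $n$-connected \cite[Definition 1.1]{GRW17}. Let $M$ be a $\theta$-cobordism between $P$ and $Q$ with $(M,Q)$ being $(n-1)$-connected. Gluing on $M$ gives a map $\NN(Q)\to\NN(P)$.

Suppose that $M$ contains a \emph{strip} $[0,1]\times D$ joining $Q$ to $P$, where $D=D^{2n-1}$, on which the $\theta$-structure is cylindrical. Write $W_{1,1}$ for $S^n\times S^n$ minus an open disc. Boundary connected sum at $D$ with $W_{1,1}$, carrying a $\theta$-structure which is admissible in the sense of \cite[Definition 1.2]{GRW17}, defines stabilisation maps
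\[\sigma:\NN(P^{(k)})\lra\NN(P^{(k+1)}),\qquad P^{(0)}=P,\]
and likewise for $Q$. Here $P^{(k)}$ differs from $P$ only in its $\theta$-structure over $D$. We use the model of \cite[Section 2.4]{GRW17}, in which $\sigma$ commutes strictly with gluing on $M$, the two taking place along complementary parts of the boundary. Let $\NN_\infty(P)$ be the mapping telescope of the $\NN(P^{(k)})$.

\begin{definition}
An \emph{abelian homology theory} is given by a discrete abelian group $\Gamma$, a principal $\Gamma$-bundle $\xi$ on $\NN_\infty(P)$, and a connective spectrum $E$ with $\Gamma$-action. Its value on a space $Z$ over $\NN_\infty(P)$, with induced cover $\widetilde Z$, is
\[h_*(Z)=\pi_*E[Z],\qquad E[Z]=E\wedge_{h\Gamma}\widetilde Z_+.\]
\end{definition}

Examples are stable homotopy, bordism, connective $K$-theory and, one path component at a time, ordinary homology with any abelian local coefficients.

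\begin{theorem}\label{thm:main}
There is a number $r$, depending only on the smooth cobordism $M$ and the strip, such that for every abelian homology theory the map
\[\sigma^k:h_i(\NN(P),\NN(Q))\lra h_i(\NN(P^{(k)}),\NN(Q^{(k)}))\]
is zero whenever $k\geq130\,n\max(i,r,1)$.

If $M$ is built from $Q$ by attaching handles of index at least $n$ away from the strip, then $r$ may be taken to be the number of handles of index exactly $n$.
\end{theorem}

Such a handle structure always exists when $2n\neq4$. Handles of index greater than $n$ do not enter the bound. Passing to the colimit recovers \cite[Theorem 1.3]{GRW17}, which is not used in the proof. The long exact sequence gives the following.

\begin{corollary}
Let $k\geq130\,n\max(i+1,r)$. After $k$ stabilisations, every class in $h_i(\NN(P))$ comes from $h_i(\NN(Q^{(k)}))$, and every class in the kernel of $h_i(\NN(Q))\to h_i(\NN(P))$ is zero.
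\end{corollary}

For example, consider a bundle of manifolds in $\NN(P)$ over a closed oriented $i$-manifold. After $k$ fibrewise stabilisations it is bordant to a bundle which contains the trivial $M$-bundle along its boundary.

\subsection{Optimality}

Say that a relative class \emph{survives $k$ stabilisations} if $\sigma^k$ does not annihilate it.

\begin{theorem}\label{thm:lower}
Let $n\geq1$. There are a tangential structure and a cobordism $M$, consisting of one $n$-handle, such that for all $k\geq0$
\begin{enumerate}[(i)]
\item some relative class in $ku_{4k+2}(-;\bQ/\bZ)$ survives $k$ stabilisations;
\item some relative class in $H_{4^k}(-;\bF_2)$ survives $k$ stabilisations.
\end{enumerate}
Moreover, for each $k$ there is a framed cobordism consisting of $2k+2$ handles of index $n$ for which some relative class in $H_0(-;\bZ)$ survives $k$ stabilisations.
\end{theorem}

Thus in each dimension Theorem \ref{thm:main} is optimal up to the constant factor, which we have not tried to minimise. If one only considers ordinary homology, then (ii) shows that there is still no bound independent of the degree. In that case we do not determine where between $\log i$ and $i$ the true growth rate lies.

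\subsection{Earlier work}

The finite forms of \cite[Theorem 1.3]{GRW17} known to us are all tied to homological stability in the genus. This is available for surfaces with suitable tangential structures \cite{Harer,RW}, for simply-connected manifolds of dimension $2n\geq6$ \cite{GRW18}, and for $2n\geq6$ when $\bZ[\pi_1]$ has finite unitary stable rank \cite{Friedrich}; see \cite{Krannich,Sierra} for other coefficients and improved ranges. Where it applies, it shows that the relative groups vanish in large genus, as in \cite[Corollary 1.7]{GRW17}, and with a better slope than ours. However, the range in \cite{Friedrich} depends on the fundamental group, and is empty when the stable rank is infinite. In dimension four, stability in the genus is false, by Konno and Lin \cite{KonnoLin}. Theorem \ref{thm:main} covers these cases too. It is in the spirit of the theorem that certain surfaces in a $4$-manifold become isotopic after one stabilisation \cite{AKMRS}.

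The proof constructs a section of $\NN(Q)\to\NN(P)$, in homology and after boundedly many stabilisations, and then deduces injectivity from the existence of such sections. Section \ref{sec:W11} quantifies an argument of \cite{GRW17}. Section \ref{sec:discs} uses a variant of the disc complexes of that paper, with no condition on complements. It combines the discretisation method of \cite{GRW18} with Norman's trick \cite{Norman}, by which one dual sphere removes any number of intersections. The induction on the handle index in \cite{GRW17} would raise the degree of the bound at each step. Section \ref{sec:puncture} replaces it by a single resolution, suggested by nonabelian Poincar\'e duality \cite[Section 5.5.6]{Lurie}.

\section{Definitions}

\subsection{Towers and exponents}

Write $X_k=\NN(P^{(k)})$ and fix an abelian homology theory. A \emph{tower} is a sequence of spaces $Z_0\to Z_1\to\cdots$ with compatible maps $Z_k\to X_k$. Its structure maps are all called $\sigma$.

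\begin{definition}
Let $f$ be a map of towers, with relative homology $h_*(f)$. Let $\eps_i(f)$ be the least $k\leq\infty$ such that $\sigma^k$ annihilates $h_q(f)$ for all $q\leq i$, at every stage of the tower. Define $\kappa_i(f)$ in the same way using the subgroup $\mathrm{coker}(f_*)\subset h_q(f)$.
\end{definition}

\begin{lemma}\label{lem:formal}
Let $f$ and $g$ be composable maps of towers.
\begin{enumerate}[(i)]
\item $\eps_i(gf)\leq\eps_i(f)+\eps_i(g)$ and $\kappa_i(g)\leq\eps_i(gf)$.
\item $\eps_i(g)\leq\eps_i(gf)+\kappa_i(f)$.
\item Given a commutative square $fa=bf'$, the cokernel of $h_q(f')\to h_q(f)$ is annihilated by $\sigma^{\eps_i(a)+\eps_i(b)}$ for $q\leq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii) use the exact sequence $h_q(f)\to h_q(gf)\to h_q(g)\to h_{q-1}(f)$, whose last map lands in $\mathrm{coker}(f_*)$. In (iii) the cokernel injects into the homology of the total cofibre of the square, which lies between $h_q(b)$ and $h_{q-1}(a)$ in an exact sequence.
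\end{proof}

The next lemma is a form of the familiar ghost lemma. Its point is that the lengths of two compatible filtrations are added, not multiplied.

\begin{lemma}\label{lem:ghost}
Let $Z^0\to\cdots\to Z^N$ be maps of towers, with compatible exhaustive filtrations by cofibrations $\emptyset=F_{-1}\subset F_0\subset\cdots$. Suppose that for all $s$ and $u$ the relative homology of
\[(F_sZ^{u-1},F_{s-1}Z^{u-1})\lra(F_sZ^u,F_{s-1}Z^u)\]
vanishes in degrees below $s$ and is annihilated by $\sigma^c$. Then $\eps_i(Z^0\to Z^N)\leq c(N+i)$.
\end{lemma}
\begin{proof}
Make the maps into inclusions using mapping cylinders, and filter $Z^N$ relative to $Z^0$ by the subspaces $Z^0\cup\bigcup_{s+u\leq w}F_sZ^u$. The homology of the $w$th layer is the direct sum of the groups in the statement with $s+u=w$. Only the layers $1\leq w\leq N+i$ contribute in degrees at most $i$, and $\sigma^c$ lowers the filtration of every class.
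\end{proof}

\subsection{Manifolds with an embedded handlebody}

From now on handles are counted from $P$, so that those of $M$ have index at most $n$. Put $P^\circ=P\setminus\mathrm{int}(D)$. A \emph{handlebody} $A$ is a $\theta$-manifold obtained from the collar $P^\circ\times[0,1]$ by attaching handles of index at most $n$ to the interior of its top. Write $\partial_+A=D\cup(\partial A\setminus P^\circ)$, and call the component containing $D$ the \emph{base component}. Corners are smoothed without comment. We regard $M$, with the strip removed, as a handlebody with $\partial_+M=Q$.

\begin{definition}
Let $X_k[A]$ be the space of $W\in X_k$ together with an embedding $e:A\to W$ and a homotopy, relative to $P^\circ$, from the induced $\theta$-structure on $A$ to the given one. We require that $e$ is the identity on $P^\circ$ and otherwise avoids $\partial W$. Let $X^\circ_k[A]\subset X_k[A]$ consist of those components for which the closed complement $V$ of $e(A)$ has $n$-connected map to $B$.
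\end{definition}

These are towers, and are strictly contravariant for inclusions of handlebodies. By isotopy extension, forgetting some handles is a Serre fibration, and an isotopy equivalence of handlebodies induces a weak equivalence. Also by isotopy extension, as in \cite[Section 4.4]{GRW17}, passing to the complement identifies $X[A]$ with the moduli space of $\theta$-manifolds $V$ with boundary $\partial_+A$ such that $V\cup A\to B$ is $n$-connected. Hence
\[X^\circ[A]\simeq\NN(\partial_+A),\]
and Theorem \ref{thm:main} is a bound on $\eps_i(X^\circ[M]\to X)$. If all handles of $A$ have index less than $n$, then $V\to W$ is $n$-connected and so $X^\circ[A]=X[A]$.

\section{Stability for $W_{1,1}$}\label{sec:W11}

By a \emph{stabilisation} we mean a cobordism obtained from a cylinder by boundary connected sum with an admissible $W_{1,1}$. We use the following fact from the proof of \cite[Theorem 3.1]{GRW17}. If two stabilisations are made in the same ball and have the same incoming boundary, then each is connected by a path of $\theta$-cobordisms to the other followed by a further cobordism. If they have the same outgoing boundary, the same holds with ``preceded'' in place of ``followed''. Carrying out that argument inside the ball, all these cobordisms are cylindrical outside it.

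\begin{proposition}\label{prop:W11}
Let $A'=A\natural W_{1,1}$, where $W_{1,1}$ is admissible and is attached to the base component of $\partial_+A$. Then $f:X[A']\to X[A]$ has $\eps_i(f)\leq3$ for all $i$. The same holds for $X^\circ$.
\end{proposition}
\begin{proof}
In terms of complements, both $f$ and $\sigma$ glue on stabilisations, which lie in a common ball. Neither affects whether a map to $B$ is $n$-connected. The fact above gives gluing maps $\delta'$ and $\delta''$ with $\delta'f\simeq\sigma$ and $f\delta''\simeq\sigma$. The second homotopy shows that $\sigma$ annihilates $\mathrm{coker}(f_*)$. It remains to show that $\sigma^2$ annihilates $\ker(f_*)$.

As in the appendix of \cite{GRW17}, put $\delta=\delta'f\delta'':X_k[A]\to X_{k+2}[A']$. Then
\[f\delta\simeq f\sigma\delta''=\sigma f\delta''\simeq\sigma^2,\qquad \delta f\simeq\delta'\sigma f=\delta'f\sigma\simeq\sigma^2.\]
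Use the first homotopy to identify $\delta^*\xi$ with $\xi$, and so to define $\delta_*$. On the path component of $V\in X_k[A']$, the maps $\delta_*f_*$ and $\sigma^2$ then differ by the action of an element $g(V)\in\Gamma$. This is the holonomy of $\xi$ around the loop $f\sigma^2(V)\simeq f\delta f(V)\simeq\sigma^2f(V)$. The loop has the form $V\cup\beta_t$, for a fixed loop $\beta$ of cobordisms which are cylindrical outside the ball.

We claim that $g(V)$ only depends on the component of $f(V)$. Let $\sigma'$ be a stabilisation made in the base component but outside the ball. As $\sigma$ factors through $\sigma'$ up to homotopy, $\xi$ is pulled back along $\sigma'$ from some bundle $\xi'$. As $\sigma'$ commutes with $\beta$, the element $g(V)$ is the holonomy of $\xi'$ around $\sigma'(V)\cup\beta_t$. It therefore only depends on the component of $\sigma'(V)$. Since $\sigma'$ factors through $f$ up to homotopy, the claim follows.

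The group $\ker(f_*)$ is a direct sum over the components of $X_k[A]$. On each summand $g$ is a constant, which acts as a natural automorphism of $h_*$. So $\sigma^2$ vanishes on each summand.
\end{proof}

\section{Complexes of discs}\label{sec:discs}

Let $A$ be a handlebody with handles of index less than $n$. Let $C$ be a finite set of further disjoint handles with $\theta$-structure, all of index $\lambda\leq n$. Write each $c\in C$ as $D^\lambda\times[-1,1]\times D^{2n-\lambda-1}$, call the middle coordinate the \emph{height}, and let $c_J$ be the part of $c$ with height in $J$. Put $c_\flat=c_{[-1,-1/2]}$. The constructions of this section only use positive heights, so they still make sense if $A$ contains some of the $c_\flat$.

Let $\cJ_q$ be the contractible space of unions of $q+1$ disjoint compact intervals in $(0,1)$. Let $X[A;C]_q$ be the space of pairs of a $J\in\cJ_q$ and a point of $X[A\cup\bigcup_{c\in C}c_J]$. Omitting intervals makes this a semi-simplicial tower augmented over $X[A]$.

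We describe its fibre over a point with complement $V$; note that $V\to B$ is $n$-connected. A \emph{$c$-disc} of height $t\in(0,1)$ is an embedding $D^\lambda\to V$ which is collared on $\partial D^\lambda\times\{t\}\times\{0\}\subset\partial V$, together with a normal framing extending the given one and a homotopy, relative to the boundary, from the induced $\theta$-structure to that of $c$. Pushing it along the height vector of the framing, or against it, gives higher or lower \emph{parallel copies}.

\begin{definition}
A vertex of $\cK_\bullet(V;C)$ consists of a real number $t_*$ and a $c$-disc for each $c\in C$, these discs being disjoint. A $q$-simplex is a sequence of $q+1$ vertices in which all discs are disjoint, and along which $t_*$ and the height of the $c$-disc, for each $c$, strictly increase.
\end{definition}

Take the cores of the handles, and let $t_*$ record the midpoints of the intervals. This maps the fibre of $X[A;C]_q\to X[A]$ to $\cK_q(V;C)$ by a weak equivalence, by isotopy extension and uniqueness of tubular neighbourhoods. It commutes with face maps, with stabilisation, and with omitting elements of $C$.

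We use \cite[Theorem 6.2]{GRW14}, which is the following. Let $Z_\bullet\to Z_{-1}$ be an augmented semi-simplicial space. Suppose that $Z_q$ is the subspace of the $(q+1)$-fold fibre product of $Z_0$ consisting of those tuples with $(v_a,v_b)\in Z_1$ for all $a<b$, and that this subspace is open. Suppose that $Z_0\to Z_{-1}$ is surjective and has local sections through every point. Suppose finally that for any finitely many vertices $v_a$ in a fibre there is a $v$ with all $(v_a,v)\in Z_1$. Then $|Z_\bullet|\to Z_{-1}$ is a weak equivalence.

\subsection{Discs below the middle dimension}

\begin{lemma}\label{lem:low}
If $\lambda<n$ then $|X[A;C]_\bullet|\to X[A]$ is a weak equivalence.
\end{lemma}
\begin{proof}
It is enough to show that each $|\cK_\bullet(V;C)|$ is weakly contractible; compare \cite[Section 6.2]{GRW17}. As $V\to B$ is $n$-connected, the $\theta$-structure of $c$ lifts to a bundle map to $TV$, up to homotopy relative to the attaching region. By Smale--Hirsch theory there is thus an immersed $c$-disc of any height. (This holds for $\lambda=n$ too.) For $\lambda<n$, general position makes these discs embedded, mutually disjoint, and disjoint from any finite set of discs of other heights. Apply the theorem just quoted, with $Z_{-1}$ a point.
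\end{proof}

\begin{lemma}\label{lem:cube}
If $\lambda<n$ then the total homotopy fibre of the cube of spectra $U\mapsto E[X_k[A\cup\bigcup_{c\in U}c]]$, indexed by $U\subset C$, is connective.
\end{lemma}
\begin{proof}
Shrink each $c$ to $c_\flat$, and resolve the vertices of the cube by Lemma \ref{lem:low}. Total fibres of spectra commute with realisation, so we may assume that $A$ contains all the $c_J$, for some fixed $J$. The part of $c$ between $c_\flat$ and the lowest interval of $J$ is a $(\lambda+1)$-handle which cancels $c_\flat$. Adding these handles extends the cube to a diagram indexed by $\{0<1<2\}^C$, in which the composite in each direction is an equivalence. Taking fibres in one direction at a time, we see that the total fibre is a retract of the vertex $U=C$. This is connective.
\end{proof}

\subsection{Discs of the middle dimension}

Call a framed $n$-sphere \emph{standard} if the $\theta$-structure on its tubular neighbourhood extends over $\bR^{2n}$, along the usual embedding $S^n\times D^n\subset\bR^{n+1}\times\bR^{n-1}$. Call the outward radial direction its \emph{outer side}. An admissible $W_{1,1}$ contains two standard spheres meeting transversely in one point \cite[Section 2.2]{GRW17}.

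Suppose that an immersed $c$-disc $d$ is connect-summed with a standard sphere, along a thin tube arriving from the outer side. Then the result can again be made into an immersed $c$-disc. Indeed, form an abstract $\theta$-manifold from neighbourhoods of $d$ and of the core of the tube, and a copy of $\bR^{2n}$. There the sphere bounds a ball, so the new disc is isotopic to $d$ relative to the boundary. Carry the framing and the homotopy of $\theta$-structures along this isotopy.

\begin{proposition}\label{prop:norman}
Let $\lambda=n$ and $c\in C$. For any homology theory, the relative homology of $|\cK_\bullet(V;C)|\to|\cK_\bullet(V;C\setminus c)|$ is annihilated by passing from $V$ to $V\natural W_{1,1}\natural W_{1,1}$.
\end{proposition}
\begin{proof}
\textbf{Step 1}. We reduce to finitely many discs. Let $\cK$ be either of the two semi-simplicial spaces, and $\cK^\delta$ the same with the discrete topology. Let $Z_{p,q}\subset\cK^\delta_p\times\cK_q$ consist of the pairs whose concatenation is a simplex. The augmentation $Z_{\bullet,q}\to\cK_q$ satisfies the hypotheses of \cite[Theorem 6.2]{GRW14}. Local sections exist because the conditions defining a simplex are open. Over $y\in\cK_q$, a sufficiently close lower parallel copy of the first vertex of $y$ follows any given finite set of vertices of the fibre.

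So $|Z_{\bullet,\bullet}|\to|\cK|$ is a weak equivalence. Linear interpolation in the concatenated simplex shows that it factors up to homotopy through $|\cK^\delta|$. All this commutes with forgetting $c$. Hence any relative class comes from a map $L'\to L$ of finite semi-simplicial subsets $L'\subset\cK^\delta(V;C)$ and $L\subset\cK^\delta(V;C\setminus c)$. Let $\cD$ be the finite set of discs occurring in them.

A \emph{move} replaces every $d\in\cD$ by a disc $d'$ for the same handle, subject to two conditions. First, $d'$ is disjoint from $d$, and from $e$ and $e'$ whenever $e\in\cD$ is disjoint from $d$. Second, the heights and the numbers $t_*$ either all increase slightly or all decrease slightly. In the first case the simplices $(v_0,\dots,v_a,v_a',\dots,v_q')$ form a prism, and in the second we reverse the roles of the $v$ and $v'$. Thus a move changes the maps from $|L'|$ and $|L|$ by compatible homotopies. Taking close parallel copies is a move, so we may assume that $\cD$ is in general position.

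\textbf{Step 2}. We find, after stabilising and making moves, an embedded $c$-disc $d_\infty$ which is disjoint from $\cD$ and higher than its $c$-discs. First let $n\geq2$. Take an immersed $c$-disc of large enough height. Let $a$ and $b$ be the standard spheres in one new copy of $W_{1,1}$, and connect-sum the disc with $a$. This gives an immersed $c$-disc $d_\infty$, in general position, which meets $b$ exactly once. The sphere $b$ is disjoint from $\cD$.

Suppose that $d\in\cD$ meets $d_\infty$. Take close parallel copies of all discs in $\cD$, and let $p\in d'\cap d_\infty$. Let $b'$ be a parallel copy of $b$ on its outer side, closer to $b$ than any used before. Choose an arc in $d_\infty$ from $p$ to the point $b'\cap d_\infty$, arriving from the outer side and avoiding all other intersection points and double points. Connect-sum $d'$ with $b'$ along the normal sphere bundle of $d_\infty$ over this arc. If the tube is thin enough then we have made a move. It removes one intersection point with $d_\infty$ and creates none, and $b$ keeps its properties. A double point of $d_\infty$ is removed in the same way, by tubing one sheet along an arc which starts in the other. After finitely many steps $d_\infty$ is as required.

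If $n=1$ then arcs in $d_\infty$ cannot avoid points, and we use both copies of $W_{1,1}$, with circles $a_1,b_1$ and $a_2,b_2$. Push a finger of the immersed arc into the new summands, and sum it with $a_1$ and $a_2$ at successive points of the fingertip. Then $d_\infty$ crosses $b_1$ and later $b_2$, with no intersection point or double point in between. Interchanging the names of $a_\nu$ and $b_\nu$ reverses the side from which $b_\nu$ is crossed. So we may arrange that the two remaining pieces of $d_\infty$ leave $b_1$ and $b_2$ on their outer sides. On each piece, always treat the intersection point or double point nearest to $b_\nu$. Choose between higher and lower parallel copies so that this point is displaced towards $b_\nu$. The construction above then applies.

\textbf{Step 3}. For a vertex $v$ of $L$ let $v'$ be a close higher parallel copy. Let $d_v$ be a close parallel copy of $d_\infty$, whose height is a strictly increasing function of $t_*(v)$. Then $v\mapsto(v',d_v)$ defines a map from $L$ to the complex for $C$ in the stabilised manifold. On $L'$, the prism from $(v,d)$ to $(v',d_v)$ is a homotopy which covers the prism from $v$ to $v'$ on $L$. So the map of pairs factors up to homotopy through the identity map of $|L|$, whose relative homology is zero.
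\end{proof}

\section{Puncturing handles}\label{sec:puncture}

Let $M$ be a handlebody consisting of $j$-handles attached to the collar, with $1\leq j\leq n$. We shall resolve $X$ by towers $X[A(\alpha)]$, where $A(\alpha)$ is obtained from $M$ by removing a small number of labelled $n$-handles. Put $m=n-j$, fix $N\geq1$, and let $I=[-1,N+1]$. Write each handle of $M$ as
\[D^j\times I^m\times[-1,1]\times D^{n-1}.\]

\subsection{A multi-semi-simplicial resolution}

For a finite set $C$ put $C_+=C\sqcup\{*\}$. Let $\cP(C)$ be the poset of partially defined functions from $\{1,\dots,N\}$ to $C_+$, ordered by extension. Write $|v|$ for the size of the domain of $v$. A pointed map $C_+\to C'_+$ induces a map of posets which preserves $|v|$, and hence preserves strict chains.

\begin{construction}\label{con:puncture}
For $0\leq\ell\leq m$ we define an $\ell$-fold semi-simplicial set $\cA^\ell$. Each simplex $\alpha$ has a handlebody $A(\alpha)\subset M$, with handles of index less than $j+\ell$, and a finite set $C(\alpha)$ of \emph{cells}. The cells are disjoint $(j+\ell)$-handles which can be attached to $A(\alpha)$ inside $M$. Each has the form
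\[D^j\times G_1\times\dots\times G_\ell\times I^{m-\ell}\times[-1,1]\times D^{n-1}\]
for intervals $G_a\subset I$. The set $\cA^0$ is a point; its handlebody is the collar and its cells are the handles of $M$.

A simplex of $\cA^\ell$ is a pair $(\alpha,\tau)$ of an $\alpha\in\cA^{\ell-1}$ and a chain $\tau=(v_0<\dots<v_q)$ in $\cP(C(\alpha))$. For $c\in C(\alpha)$ and $G\subset I$, write $c|G$ for the part of $c$ whose $\ell$th coordinate in $I^m$ lies in $G$. Consider the sets
\[v_0^{-1}(c)\subset\dots\subset v_q^{-1}(c).\]
If a set $S$ occurs here exactly in the positions $a,\dots,b$, define the \emph{sheet} $(c,S)$ to be $c|[\,|v_a|-\frac14,|v_b|+\frac14]$. Let $A(\alpha,\tau)$ be the union of $A(\alpha)$ and all the sheets. The new cells are the gaps between consecutive sheets: whenever $v_{a-1}^{-1}(c)\neq v_a^{-1}(c)$ there is a cell
\[(c,a)=c|[\,|v_{a-1}|+\tfrac14,|v_a|-\tfrac14],\]
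with \emph{label set} $v_a^{-1}(c)\setminus v_{a-1}^{-1}(c)$. The label sets are non-empty and disjoint.

Each face $\alpha'$ of a simplex $\alpha$ comes with a pointed surjection $\phi:C(\alpha)_+\to C(\alpha')_+$ having the following property.
\begin{itemize}
\item[$(\dagger)$] We have $A(\alpha')\subset A(\alpha)$. Each $c'\in C(\alpha')$ contains the cells in $\phi^{-1}(c')$, the rest of $c'$ lies in $A(\alpha)$, and the label set of $c'$ is the union of theirs.
\end{itemize}
In the last direction, a face omits some $v_a$ from $\tau$. This shrinks or deletes sheets. It sends the cells adjacent to $v_a$ to the enlarged gaps containing them, or to $*$ if $v_a$ is first or last, and leaves the other cells unchanged. Property $(\dagger)$ is clear.

In an earlier direction, the face of $(\alpha,\tau)$ is $(\alpha',\phi\circ\tau)$. The cell $(c,a)$ is sent to $(\phi(c),a)$, or to $*$ if $\phi(c)=*$. The set $(\phi v_a)^{-1}(c')$ is the disjoint union of the $v_a^{-1}(c)$ with $\phi(c)=c'$. So it is constant over a range of $a$ if and only if each of these is. This gives $(\dagger)$ by induction. The semi-simplicial identities hold because composing with $\phi$ commutes with omitting terms of a chain.
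\end{construction}

\begin{lemma}\label{lem:fill}
The inclusion into $M$ of the union of $A(\alpha)$ and all its cells is an isotopy equivalence.
\end{lemma}
\begin{proof}
For $\ell=0$ the union is $M$. The union for $(\alpha,\tau)$ is obtained from that for $\alpha$ by thinning each handle $c\in C(\alpha)$ to $c|[\,|v_0|-\frac14,|v_q|+\frac14]$.
\end{proof}

\subsection{Connectivity of the resolution}

\begin{proposition}\label{prop:resolution}
The map $|\alpha\mapsto X[A(\alpha)]|\to X$, with $\alpha$ ranging over $\cA^m$, has trivial relative homology in degrees at most $N$.
\end{proposition}
\begin{proof}
Realising one direction at a time, it suffices to prove this for
\begin{equation}\label{eq:level}
|\tau\mapsto X_k[A(\alpha,\tau)]|\lra X_k[A(\alpha)]
\end{equation}
with $\alpha\in\cA^{\ell-1}$ fixed. Put $C=C(\alpha)$. Let $\Delta$ be the order complex of $\cP(C)$, which is contractible as there is a least element.

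We first make the position of each sheet independent of $\tau$. Extend inclusion to a linear order on the subsets $S\subset\{1,\dots,N\}$, and choose disjoint intervals $G_S\subset(N+\frac12,N+1)$ lying in this order. For each $S$ in decreasing order, stretch the sheets $(c,S)$ to the right until they cover $c|G_S$, and then shrink them to $c|G_S$. This is a zig-zag of isotopy equivalences, natural in $\tau$.

For any set $U$ of pairs $(c,S)$, let $F(U)=E[X_k[A(\alpha)\cup\bigcup_Uc|G_S]]$. The diagram in \eqref{eq:level} has become $\tau\mapsto F(U_\tau)$, where $U_\tau$ is the set of sheets of $\tau$. Consider the natural finite tower
\[F_d(U)=\operatorname*{holim}_{U'\subset U,\ |U'|\leq d}F(U'),\]
which runs from $F$ to the constant functor $F(\emptyset)$. The fibre of $F_d(U)\to F_{d-1}(U)$ is the sum, over the $T\subset U$ with $|T|=d$, of the total fibre $\Phi_T$ of $F$ on the subsets of $T$. By Lemma \ref{lem:cube} each $\Phi_T$ is connective. So, after applying $E[-]$, the fibre of \eqref{eq:level} has a finite filtration whose layers are sums of spectra
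\[\Phi_T\wedge O_T^+,\qquad T\neq\emptyset.\]
Here $O_T\subset\Delta$ is the union of the open simplices $\tau$ with $T\subset U_\tau$, and $O_T^+$ is its one-point compactification. It remains to show that $O_T^+$ is $(N-1)$-connected.

The poset $\cP(C)$ is a product of $N$ copies of $C_+$ with a least element adjoined. So $\Delta$ is a product of $N$ stars, each with legs indexed by $C_+$. A point assigns to each $u\in\{1,\dots,N\}$ a leg $c(u)$ and a number $s_u\in[0,1]$, where $s_u=1$ is the centre of the star. The sheets of the open simplex containing it are the pairs
\[(c,\{u\mid c(u)=c,\ s_u\leq y\}),\qquad c\in C,\ y\in[0,1).\]

Suppose $O_T\neq\emptyset$, and let $C_T\neq\emptyset$ be the set of $c$ occurring in $T$. For each $c\in C_T$ the sets paired with $c$ form a chain $S_0\subsetneq\dots\subsetneq S_p$, and the largest sets for different $c$ are disjoint. For $u\in S_p$ we must have $c(u)=c$ and $s_u<1$. The coordinates in each $S_a\setminus S_{a-1}$ must be positive and exceed all those in $S_{a-1}$. These conditions define a space homeomorphic to $[0,1)^{S_0}\times\bR^{S_p\setminus S_0}$. Let $y_c<1$ be the largest of these coordinates, or $0$ if $S_p=\emptyset$.

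For each remaining $u$, the only condition is that $s_u>y_c$ if $c(u)=c\in C_T$. After rescaling the legs, this coordinate ranges over the star with the endpoints of the legs in $C_T$ removed. Thus $O_T$ is a product of $N$ spaces, each of which has a connected graph as its one-point compactification. So $O_T^+$ is a smash product of $N$ connected graphs, and is $(N-1)$-connected.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: homological sections}

Keep the notation of Section \ref{sec:puncture}. Call $M$ \emph{accessible} if the face of height $-1$ of each handle lies in the base component of $\partial_+M$. For $n\geq2$, every handlebody $A$ has $\pi_0(\partial_+A)=\pi_0(A)$, so this just says that all handles lie in the base component of $M$.

\begin{proposition}\label{prop:section}
Let $M$ be accessible and $N\geq\max(i,1)$. If $j=n$, suppose also that $M$ has at most $N$ handles. Then there is a tower $Y$ with $\eps_i(Y\to X)\leq10N$, such that $Y\to X$ factors through $X^\circ[M]$ up to a zig-zag of weak equivalences of towers. In particular
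\[\kappa_i(X^\circ[M]\to X)\leq10N.\]
The tower and the factorisation are natural for the map $X^\circ[M']\to X$, for any handlebody $M'$ whose handles are disjoint from those of $M$.
\end{proposition}
\begin{proof}
Let $\alpha$ range over $\cA^m$, so that its cells are $n$-handles. Define the \emph{label} of a cell to be the least element of its label set. If $m=0$, give the handles distinct labels in $\{1,\dots,N\}$ instead. For $0\leq u\leq N$ let $C_u(\alpha)$ be the set of cells with label greater than $u$. Then $C_{u-1}(\alpha)\setminus C_u(\alpha)$ has at most one element. By $(\dagger)$, for each face $\alpha'$ of $\alpha$ we have
\begin{equation}\label{eq:labels}
\phi^{-1}(C_u(\alpha'))\subset C_u(\alpha).
\end{equation}

\textbf{Step 1}. We fill the cells with discs. By $(\dagger)$ and \eqref{eq:labels}, restriction of embeddings makes $(\alpha,q)\mapsto X[A(\alpha);C_u(\alpha)]_q$ an $(m+1)$-fold semi-simplicial tower. Let $Z^u$ be its realisation. There are maps $Z^0\to\dots\to Z^N$. As $C_N(\alpha)=\emptyset$, the tower $Z^N$ is equivalent to the resolution of Proposition \ref{prop:resolution}, so $\eps_i(Z^N\to X)=0$.

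Replace each base $X_k[A(\alpha)]$ by the realisation of its singular simplicial set, and pull back the fibrations over it. Filter $Z^u$ by the sum $s$ of the total degree of $\alpha$ and the dimension of a cell of the base. The groups appearing in Lemma \ref{lem:ghost} are then direct sums of the relative $E$-homology groups of maps
\[|\cK_\bullet(V;C_{u-1}(\alpha))|\lra|\cK_\bullet(V;C_u(\alpha))|,\]
shifted up by $s$. They are annihilated by $\sigma^2$, by Proposition \ref{prop:norman}. Hence $\eps_i(Z^0\to Z^N)\leq2(N+i)$.

\textbf{Step 2}. We add to each cell one distinguished disc with a dual sphere. Let $z$ be a round $n$-disc in the interior of the core $D^j\times G_1\times\dots\times G_m$ of a cell $c$. Let $c_\flat(z)$ be the result of plumbing a copy of $S^n\times D^n$ to $c_\flat$ over $z$. Give the new sphere a standard $\theta$-structure extending that on the plumbing region. The space of round discs in $D^j\times I^m$ is contractible, so we can choose this structure to depend continuously on $z$, and only on $z$ and the handle of $M$ containing it.

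Let $Y^u_{\alpha,q}$ be the space consisting of a $J\in\cJ_q$, a round disc $z_c$ in the core of each $c\in C(\alpha)$, and a point of
\[X\Big[A(\alpha)\cup\bigcup_{c\in C(\alpha)}c_J\cup\bigcup_{c\in C_u(\alpha)}c_\flat(z_c)\Big].\]
A face map sets $z_{c'}=z_c$, where $c\in\phi^{-1}(c')$ has the least label, and restricts the embedding. This is well defined by $(\dagger)$ and \eqref{eq:labels}, and satisfies the semi-simplicial identities. Let $Y^u$ be the realisation. There are maps $Y^0\to\dots\to Y^N\to Z^0$. The last is a weak equivalence, as the spaces of discs $z_c$ are contractible.

For fixed $\alpha$, $J$ and $(z_c)$, the map $Y^{u-1}\to Y^u$ is either the identity or has the form $X[A\cup c_\flat(z_c)]\to X[A]$ with $c_J\subset A$. The handle $c_\flat$ is parallel to the lowest handle of $c_J$, so it is trivially attached. Their cores close up to a sphere which bounds an embedded $(n+1)$-ball in $M$, and is therefore standard. It meets the plumbed sphere transversely once. Hence $A\cup c_\flat(z_c)\cong A\natural W_{1,1}$, with $W_{1,1}$ admissible.

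This summand is attached to the base component. For $n\geq2$ this follows from accessibility and Lemma \ref{lem:fill}. For $n=1$, replacing each band of $M$ by several parallel bands only adds new boundary circles between them. The summand is attached along the lower side of the lowest band, which lies on the base circle.

Proposition \ref{prop:W11} and Lemma \ref{lem:ghost}, applied to the skeletal filtration, now give $\eps_i(Y^0\to Y^N)\leq3(N+i)$. Put $Y=Y^0$. Then $\eps_i(Y\to X)\leq5(N+i)\leq10N$.

\textbf{Step 3}. We construct the factorisation. Put $M(\alpha)=A(\alpha)\cup\bigcup_{c\in C(\alpha)}c_\flat$. By Lemma \ref{lem:fill} its inclusion into $M$ is an isotopy equivalence. Restriction gives maps
\[Y\lra|\alpha\mapsto X[M(\alpha)]|\overset{\simeq}{\longleftarrow}|\cA^m|\times X[M]\lra X[M]\]
over $X$. If $j<n$ then $X[M]=X^\circ[M]$. If $j=n$, then $W$ is obtained up to homotopy from the complement $V$ of $M(\alpha)$ by attaching one $n$-cell along the meridian of each handle. The plumbed spheres provide nullhomotopies of the meridians in $V$, so $W$ is the wedge of $V$ with these spheres. Being standard, they are nullhomotopic in $B$. Hence $V\to B$ is $n$-connected, and $Y$ lands in $X^\circ[M]$.

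All of these constructions can be made in the complement of an embedded $M'$, and they commute with forgetting $M'$. This is the asserted naturality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: from sections to stability}

\subsection{Handles of a single index}

\begin{lemma}\label{lem:trivial}
Let $A$ have handles of index less than $n$, and let $A'$ be obtained from it by attaching any number of disjoint $j$-handles, with $0\leq j<n$. Suppose that each can be cancelled by an accessible $(j+1)$-handle with $\theta$-structure, disjoint from the other $j$-handles. Then $\eps_i(X[A']\to X[A])\leq10\max(i,1)$.
\end{lemma}
\begin{proof}
Suppose there is one handle, cancelled by $g$. The composite $X[A'\cup g]\to X[A']\to X[A]$ is a weak equivalence. Apply Proposition \ref{prop:section} to the single handle $g$, with $X[A']\simeq\NN(\partial_+A')$ in place of $X$. The bound follows from Lemma \ref{lem:formal} (ii).

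In general, forget the handles one at a time. Each step is split surjective on homology, compatibly with $\sigma$. So the relative homology of the composite is the direct sum of those of the steps, and the same bound holds.
\end{proof}

\begin{proposition}\label{prop:index}
Let $M$ and $N$ be as in Proposition \ref{prop:section}. If $n=1$, suppose that both sides of each handle lie in the base component of $\partial_+M$. Then $\eps_i(X^\circ[M]\to X)\leq33N$.
\end{proposition}
\begin{proof}
Split each handle into a lower and an upper parallel copy. This gives handlebodies $M_-$ and $M_+$, each isotopy equivalent to $M$. Apply Proposition \ref{prop:section} to $M_-$, over both $X^\circ[M_+]$ and $X$. Up to weak equivalence we obtain a commutative diagram
\[\begin{array}{ccccc}
Y'&\lra&X^\circ[M_-\cup M_+]&\lra&X^\circ[M_+]\\
\downarrow&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle f}\\
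Y&\lra&X^\circ[M_-]&\lra&X
\end{array}\]
in which both horizontal composites have $\eps_i\leq10N$. By Lemma \ref{lem:formal} (iii), $\sigma^{20N}$ sends $h_q(f)$ into the image of $h_q(g)$ for $q\leq i$. So it is enough to show that $\eps_i(g)\leq13N$.

If $j<n$, each handle of $M_+$ is cancelled by the region between it and the corresponding handle of $M_-$, and Lemma \ref{lem:trivial} applies.

If $j=n$, let $A$ be obtained from $M_-\cup M_+$ by plumbing a standard sphere to each handle of $M_+$. As before, $A$ is the boundary connected sum of $M_-$ with at most $N$ admissible copies of $W_{1,1}$, made in the base component. By Proposition \ref{prop:W11} the composite
\[X^\circ[A]\lra X^\circ[M_-\cup M_+]\overset{g}\lra X^\circ[M_-]\]
has $\eps_i\leq3N$. The plumbing attaches at most $N$ handles of index $n$, which are accessible, so the first map has $\kappa_i\leq10N$ by Proposition \ref{prop:section}. Now apply Lemma \ref{lem:formal} (ii).
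\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $M$ is a handlebody with $r$ handles of index $n$, its handles being attached in order of index. Put $N=\max(i,r,1)$. As $B$ is path connected, any two boundary components can be joined by a $1$-handle over which the $\theta$-structure extends. In particular each $0$-handle can be cancelled by joining it to the base component. By Lemma \ref{lem:trivial} the $0$-handles contribute at most $10N$. Absorbing them into $P$, we may assume that there are none.

Let $T$ be obtained from a collar on $Q$ by attaching $1$-handles, one joining the base component to each other component of $Q$ which lies in a component of $M$ containing a handle. Apply Lemma \ref{lem:formal} (ii) to
\[X^\circ[M\cup T]\lra X^\circ[M]\lra X.\]

Let $n\geq2$. As $T$ is accessible, the first map has $\kappa_i\leq10N$. Slide the handles of $T$ off those of $M$, so that they are attached together with its $1$-handles. Then $M\cup T$ is a composite of $n$ cobordisms, one for each index, to which Proposition \ref{prop:index} applies. Including the $0$-handles, we obtain
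\[\eps_i(X^\circ[M]\to X)\leq(33n+20)N.\]

Let $n=1$. Each circle which we joined to the base circle contains a side of a handle of $M$, so $T$ has at most $2r$ handles. All sides of all handles of $M\cup T$ lie on the base circle. The same argument gives the bound $33\cdot3N+10\cdot2N+10N=129N$.

It remains to treat a cobordism $M$ with no handle structure given. If $2n\neq4$ it admits one of the required kind, by handle trading \cite[Section 2.5]{GRW17}. If $2n=4$, a connected cobordism which is $1$-connected relative to one end admits a handle structure on that end without $0$- and $1$-handles, after connected sum with enough copies of $S^2\times S^2$ \cite[Theorem 1.2]{Quinn}. So there is a handlebody $T$ on $Q$, made of $1$-handles joining the components of $M$ and of copies of $W_{1,1}$, such that $M\cup T$ is a handlebody on $P$. Let $r$ bound the numbers of $2$-handles of both. By Lemma \ref{lem:formal} (ii) and the case already treated, $M$ has $\eps_i\leq2\cdot86N\leq130\,nN$.
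\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

The obstruction to killing a class will be a finite affine space which has a preferred origin over $\NN(Q^{(k)})$.

Let $B=K(\bZ/2,n+1)$ and let $\theta$ be constant, so that a $\theta$-structure is a framing together with a map $\ell$ to $B$. Let $W_0=S^n\times D^n$, with its standard framing and $\ell$ constant. Let $M$ be the complement in $W_0$ of a small open disc. Then $P=S^n\times S^{n-1}$ and $Q=S^{2n-1}$, and $M$ consists of one $n$-handle. We arrange that the disc $d=\{*\}\times D^n$ lies in $M$ and misses the strip. We stabilise with $\ell$ constant, and write $W_k=\sigma^kW_0$.

For $W$ in the path component of $W_k$ in $\NN(P^{(k)})$, let $F$ be the homotopy fibre of $\ell:W\to B$. It contains $P$, by using constant paths. With $\partial:H_n(F,P;\bF_2)\to H_{n-1}(P;\bF_2)$, put
\[\mathcal V=\ker(\partial),\qquad\mathcal T=\partial^{-1}[\partial d].\]
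These are covering spaces of the component, and $\mathcal T$ is a torsor for $\mathcal V$. At $W_k$ we have $F=W_k\times K(\bZ/2,n)$. So $\mathcal V$ has dimension $2k+1$, with basis the $2k$ spheres added by stabilisation and the fundamental class $\iota$ of $K(\bZ/2,n)$.

Let $\eta=\bR[\mathcal T]-\bR[\mathcal V]$ be the difference of the permutation bundles, extended by zero to the other components. For manifolds containing $M$, the disc $d$ with constant paths is a section of $\mathcal T$. Hence $\eta$ pulls back to zero on $\NN(Q^{(k)})$.

Define $\rho:\RP^\infty\simeq\Omega^nB\to\NN(P)$ by keeping the framed manifold $W_0$ fixed, and letting $\ell$ be the composite $S^n\times D^n\to D^n/\partial D^n\to B$. Consider the monodromy along the generator of $\pi_1(\RP^\infty)$, after $k$ stabilisations. It is trivial on $\mathcal V$, whose basis is supported over the region where $\ell$ stays constant. It changes the nullhomotopy of $\ell|_d$ by the generator of $\pi_{n+1}(B)$, and so acts on $\mathcal T$ as translation by $\iota$. This translation has $4^k$ orbits, all free. Writing $L$ for the tautological line bundle, we get
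\begin{equation}\label{eq:eta}
(\sigma^k\rho)^*\eta=4^k(L-1).
\end{equation}

The complexification of $L-1$ has order $2^a$ in $K^0(\RP^{2a})$ \cite[Theorem 7.3]{Adams}. So the complexification of \eqref{eq:eta} is non-zero on $Z=\RP^{4k+2}$. As $Z$ has dimension $4k+2$, the Kronecker pairing gives
\[ku_{4k+2}(Z;\bQ/\bZ)\cong K_{4k+2}(Z;\bQ/\bZ)\cong\mathrm{Hom}(K^0(Z),\bQ/\bZ).\]
Hence there is a class $x$ in this group such that $\sigma^k\rho_*x$ pairs non-trivially with $\eta\otimes\mathbb C$. Then $\sigma^k\rho_*x$ does not come from $\NN(Q^{(k)})$, which proves (i).

The total Stiefel--Whitney class of \eqref{eq:eta} is $1+w_1(L)^{4^k}$. So $w_{4^k}(\eta)$ vanishes on $\NN(Q^{(k)})$ but not on $\sigma^k\rho_*[\RP^{4^k}]$, which proves (ii).

Finally, let $P$ be the boundary of a framed disc $D^{2n}$. Let $M$ be the connected sum of $[0,1]\times P$ with $k+1$ copies of $S^n\times S^n$, with a framing extending that of $P$. Every manifold of the form $W\cup M$ has $n$th Betti number at least $2k+2$, whereas that of $\sigma^kD^{2n}$ is $2k$. So the class of $D^{2n}$ in $H_0(\NN(P),\NN(Q);\bZ)$ survives $k$ stabilisations.\qed

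\end{document}
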